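\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Intersections of limit sets in convergence groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the limit set intersection theorem in an arbitrary convergence group, for a geometrically finite subgroup and a second subgroup which is geometrically finite or merely dynamically quasiconvex. Conversely, every geometrically infinite convergence group violates the theorem in a suitable overgroup. The theorem applies to all groups with nontrivial Floyd boundary. We show that such a group need not be relatively hyperbolic, which answers a question of Olshanskii-Osin-Sapir.
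\end{abstract}

\maketitle

\section{Introduction}

Let $G$ act as a convergence group on a compact metrizable space, and let $H,J$ be subgroups of $G$. We study the \textit{exceptional set}
\[
E=(\Lambda(H)\cap\Lambda(J))\setminus\Lambda(H\cap J).
\]
A limit set intersection theorem asserts that $E$ contains only parabolic points of a specified kind.

Susskind-Swarup \cite{SS} proved such a theorem for two geometrically finite subgroups of a Kleinian group, and Anderson \cite{An} treated finitely generated Kleinian groups in dimension 3. For arbitrary Kleinian subgroups, Das-Simmons \cite{DaSi} showed that $E$ may contain points which are conical for both. After special cases due to Dahmani \cite{Dah}, W. Yang \cite[Theorem 1.1]{WY} proved the theorem for two relatively quasiconvex subgroups of a relatively hyperbolic group. In that result all three groups $G$, $H$ and $J$ are geometrically finite. Our main result requires this of $H$ alone. No group in it is assumed to be finitely generated.

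\begin{thm}\label{thm:main}
Let $H$ be a geometrically finite subgroup of a convergence group $G$. Let $J$ be a subgroup which is geometrically finite or dynamically quasiconvex. Then
\[
\Lambda(H)\cap\Lambda(J)=\Lambda(H\cap J)\sqcup E,
\]
where $E$ is the set of parabolic points of $H$ which lie in $\Lambda(J)$ and have finite stabilizer in $H\cap J$. Moreover,
\begin{enumerate}
\item every point of $E$ is isolated in $\Lambda(H)\cap\Lambda(J)$;
\item $E$ is a finite union of $(H\cap J)$-orbits;
\item $H\cap J$ is geometrically finite.
\end{enumerate}
\end{thm}

\begin{rem}
The proof in \cite{WY} rests on a theorem of Gerasimov-Potyagailo \cite{GP}: geometrically finite subgroups of a relatively hyperbolic group are dynamically quasiconvex. The main step here is to prove this in every convergence group (Proposition \ref{prop:dqc}).
\end{rem}

One might hope that dynamical quasiconvexity of both subgroups is enough. The next result shows that the hypothesis on $H$ cannot be replaced by any weaker property of its action on its limit set.

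\begin{thm}\label{thm:converse}
Let $H$ be a convergence group with limit set $\Lambda_H$ which is not geometrically finite. Let $F$ be a nonempty closed subset of the Cantor set. Then there are a closed surface group $J$ and a convergence action of $G=H*J$ such that
\begin{enumerate}
\item $\Lambda(H)$ is $H$-equivariantly homeomorphic to $\Lambda_H$;
\item $H$ and $J$ are both dynamically quasiconvex;
\item $\Lambda(H)\cap\Lambda(J)$ is homeomorphic to $F$, although $H\cap J=\{1\}$.
\end{enumerate}
\end{thm}

The two theorems together characterize geometric finiteness.

\begin{cor}
A convergence group $H$ with limit set $\Lambda_H$ is geometrically finite if and only if the following holds. For every convergence group $G\supset H$ in which $\Lambda(H)$ is equivariantly homeomorphic to $\Lambda_H$, and every dynamically quasiconvex $J\subset G$, the set $E$ is countable.
\end{cor}

A finitely generated group with nontrivial Floyd boundary acts on it as a convergence group \cite{Ka}, and its undistorted subgroups are dynamically quasiconvex \cite[Theorem 1.5]{WY}. Hence we obtain the following.

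\begin{cor}\label{cor:floyd}
Let $G$ be finitely generated with nontrivial Floyd boundary $\partial G$. If $H$ is geometrically finite for the action on $\partial G$ and $J$ is undistorted, then the conclusions of Theorem \ref{thm:main} hold in $\partial G$.
\end{cor}

Olshanskii-Osin-Sapir \cite{OOS} asked whether every such $G$ is hyperbolic relative to proper subgroups. A positive answer is recorded as a conjecture in \cite{WY}; see also \cite[Question 1]{Lev} and \cite{MY}. Our last result gives a negative answer, so Corollary \ref{cor:floyd} does concern a larger class of groups.

\begin{thm}\label{thm:floyd}
For every integer $p\ge2$ there is a finitely generated group which has nontrivial Floyd boundary for the scaling function $(1+n)^{-p}$, and which is not hyperbolic relative to any finite collection of proper subgroups.
\end{thm}

\begin{rem}
The case $p=2$ gives the Floyd boundary considered in \cite{OOS} and \cite{WY}. We make no claim about exponential scaling functions or finitely presented groups.
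\end{rem}

Section 2 contains the definitions and the proof that geometric finiteness implies dynamical quasiconvexity. Theorems \ref{thm:main}, \ref{thm:converse} and \ref{thm:floyd} are proved in Sections 3, 4 and 5 respectively. Section 5 can be read independently.

\section{Preliminary results}

Let $G$ act by homeomorphisms on a compact metric space $(M,d)$ with at least three points. A sequence $g_n$ of distinct elements is \textit{collapsing}, with \textit{repelling point} $z$ and \textit{attracting point} $b$, if $g_n\to b$ locally uniformly on $M\setminus\{z\}$. Then $g_n^{-1}$ is collapsing with the two points exchanged. We call $G$ a \textit{convergence group} if every sequence of distinct elements has a collapsing subsequence. Such a group is countable. See \cite{Bow} for the basic theory.

The \textit{limit set} $\Lambda(H)$ of a subgroup $H$ is the set of attracting points of collapsing sequences in $H$. It is closed, and it is perfect if it has more than two points. In that case $H$ is \textit{non-elementary}.

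A point $z$ is \textit{conical} for $H$ if some collapsing sequence $h_n\in H$, with repelling point $z$ and attracting point $b$, satisfies $h_nz\to a\ne b$. It is \textit{parabolic} for $H$ if its stabilizer $H_z$ has limit set $\{z\}$. It is \textit{bounded parabolic} if in addition $H_z$ acts cocompactly on $\Lambda(H)\setminus\{z\}$.

\begin{defn}
A subgroup $H$ is \textit{geometrically finite} if every point of $\Lambda(H)$ is conical or bounded parabolic for $H$. It is \textit{dynamically quasiconvex} if, for every $\epsilon>0$, only finitely many cosets $gH$ satisfy $\diam g\Lambda(H)\ge\epsilon$.
\end{defn}

By compactness of $M$, the second notion agrees with the one in \cite{Bow,WY}. We use the following results of Tukia. Part (2) is trivial for elementary groups.

\begin{lem}[{\cite[Theorems 3A, 1B, 1C]{Tu}}]\label{lem:tukia}
\begin{enumerate}
\item A conical point of $G$ is not parabolic for any subgroup of $G$.
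\item A geometrically finite group $H$ has finitely many orbits of parabolic points, and acts cocompactly on pairs of distinct points of $\Lambda(H)$.
\end{enumerate}
\end{lem}

\begin{lem}[{\cite[Proposition 8.3.1]{Ge2}, \cite[Lemma 2.1]{MOY}}]\label{lem:comp}
Let $H$ be non-elementary. Then $\overline H=H\sqcup\Lambda(H)$ has a compact metrizable topology, extending that of $\Lambda(H)$, in which $H$ is open, discrete and dense. The natural action of $H$ on $\overline H$ is a convergence action with limit set $\Lambda(H)$.
\end{lem}

In the next proof we need a replacement for a Dirichlet domain. The one we use is in the spirit of Gerasimov's horospheres \cite{Ge1}.

\begin{prop}\label{prop:dqc}
A geometrically finite subgroup $H$ of a convergence group $G$ is dynamically quasiconvex.
\end{prop}

\begin{proof}
Put $\Lambda=\Lambda(H)$. We may assume $|\Lambda|\ge2$. We may also assume that there is a point $o\in M\setminus\Lambda(G)$. Indeed, if $M=\Lambda(G)$ we replace $M$ by $\overline G$, which changes neither the hypothesis nor the conclusion.

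Using Lemma \ref{lem:tukia}(2), fix $\delta>0$ such that every pair of distinct points of $\Lambda$ has an $H$-translate whose points are more than $2\delta$ apart. We also require that $M$ contain three points pairwise more than $2\delta$ apart. Let $B(u)$ be the open $\delta$-ball about $u$. Say that $h\in H$ \textit{magnifies at} $u$ if the set $Y=h(M\setminus B(u))$ satisfies
\[
\diam Y<\delta\qquad\text{and}\qquad d(hu,Y)>\delta .
\]
Call $u$ \textit{terminal} if no element of $H$ magnifies at $u$.

\smallskip
\textit{Step 1. Every $H$-orbit in $M\setminus\Lambda$ contains a terminal point.}

Fix $u\notin\Lambda$. The complement of a $\delta$-ball has diameter greater than $2\delta$, so the identity magnifies nowhere. If $h$ magnifies at $u'$ and $h'$ magnifies at $hu'$, then $h'h$ magnifies at $u'$, because $h(M\setminus B(u'))\subset M\setminus B(hu')$. We thus get a strict partial order on $H$ by declaring $k\prec k'$ when $k'k^{-1}$ magnifies at $ku$.

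Only finitely many elements magnify at $u$. Otherwise there is a collapsing sequence $h_n$ of them. Its repelling point lies in $\Lambda$, so it is not $u$. Choose $x\in M\setminus B(u)$ different from the repelling point. Then $d(h_nu,h_nx)\to0$, a contradiction. Hence the order has a maximal element $k$, and $ku$ is terminal.

\smallskip
\textit{Step 2. Let terminal points $u_n$ converge to $z$. Let $h_n\in H$ be collapsing with repelling point $z$ and attracting point $b$. Then $h_nu_n$ cannot converge to a point $a\in\Lambda\setminus\{b\}$.}

Suppose it does. Multiplying all $h_n$ on the left by one element of $H$, we may assume $d(a,b)>2\delta$. For large $n$ the set $M\setminus B(u_n)$ misses the $\delta/2$-ball about $z$. Its image under $h_n$ therefore converges to $b$. So $h_n$ magnifies at $u_n$ for large $n$, a contradiction.

\smallskip
\textit{Step 3.} Suppose there are distinct cosets $g_nH$ with $\diam g_n\Lambda\ge\epsilon$. By Step 1 we can choose the representatives so that $u_n=g_n^{-1}o$ is terminal. Pass to a collapsing subsequence of $g_n$, with repelling point $z$. Then $z\in\Lambda$, since otherwise $\diam g_n\Lambda\to0$. Also $u_n\to z$, since $o\notin\Lambda(G)$.

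Assume that $z$ is conical for $H$, with $h_iz\to a\ne b$ as in the definition. If $n_i$ grows fast enough, then $h_iu_{n_i}\to a\in\Lambda$, contrary to Step 2.

So $z$ is bounded parabolic for $H$. Choose a compact $C\subset\Lambda\setminus\{z\}$ with $H_zC=\Lambda\setminus\{z\}$. Choose $x_n\in\Lambda$ with $d(g_nx_n,g_nz)\ge\epsilon/2$, and $p_n\in H_z$ with $y_n=p_nx_n\in C$. The elements $f_n=g_np_n^{-1}$ are distinct, and
\[
d(f_ny_n,f_nz)\ge\epsilon/2 .
\]
After passing to a subsequence, $y_n\to y\in C$ and $f_n$ is collapsing. By the inequality, the repelling point of $f_n$ is $y$ or $z$. If it were $z$, then $f_ny_n$ would tend to the attracting point while $f_nz$ stayed away from it. Then $z$ would be conical for $G$, contrary to Lemma \ref{lem:tukia}(1). So the repelling point is $y$, and
\[
p_nu_n=f_n^{-1}o\to y\ne z .
\]
For fixed $p\in H_z$ we have $pu_n\to z$, so $p_n$ has no constant subsequence. Hence it has a collapsing subsequence, whose repelling and attracting points both equal $z$. This contradicts Step 2.
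\end{proof}

\section{Intersections of limit sets}

In this section $H$ is any subgroup of a convergence group $G$, and $J$ is dynamically quasiconvex. Put
\[
K=H\cap J,\qquad X=\Lambda(H)\cap\Lambda(J),\qquad W_\epsilon=\{h\in H:\diam h\Lambda(J)\ge\epsilon\}.
\]
The map $H/K\to G/J$ is injective, so $W_\epsilon$ is a finite union of left cosets of $K$ for each $\epsilon>0$. The way we use this follows \cite[Section 3]{WY}; compare also \cite[Proposition 4.3]{HM}. The first statement is \cite[Proposition 3.1]{WY}, and we recall its proof.

\begin{prop}\label{prop:con}
If $z\in X$ is conical for $H$, then it is conical for $K$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:tukia}(1) there is $y\in\Lambda(J)\setminus\{z\}$. Take $h_n\in H$ as in the definition of a conical point. Then $h_nz$ and $h_ny$ have distinct limits, so the $h_n$ lie in some $W_\epsilon$. After passing to a subsequence, $h_1^{-1}h_n\in K$ for all $n$. This sequence shows that $z$ is conical for $K$.
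\end{proof}

In \cite[Proposition 3.3]{WY} the common point is bounded parabolic for both subgroups. We need this only for $H$.

\begin{prop}\label{prop:par}
Let $z\in X$ be bounded parabolic for $H$.
\begin{enumerate}
\item If $K_z$ is infinite, then $z$ is bounded parabolic for $K$.
\item If $K_z$ is finite, then $z$ is isolated in $X$ and $z\notin\Lambda(K)$.
\item The set $Hz\cap X$ is a finite union of $K$-orbits.
\end{enumerate}
\end{prop}

\begin{proof}
If $X=\{z\}$, then $K=K_z$ and all three claims are clear. Otherwise choose a compact $C\subset\Lambda(H)\setminus\{z\}$ with $H_zC=\Lambda(H)\setminus\{z\}$, and put $\epsilon=d(z,C)$.

The set $W_\epsilon\cap H_z$ is a finite union of cosets $h_iK_z$. Given $x\in X\setminus\{z\}$, choose $h\in H_z$ with $hx\in C$. Then $h\Lambda(J)$ contains $z$ and $hx$, so $h=h_ik$ with $k\in K_z$. Thus $kx\in h_i^{-1}C$, and
\[
X\setminus\{z\}=K_z\Big(X\cap\bigcup_ih_i^{-1}C\Big).
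\]
So $K_z$ acts cocompactly on $X\setminus\{z\}$, and hence on its closed invariant subset $\Lambda(K)\setminus\{z\}$. This gives (1).

If $K_z$ is finite, then $X\setminus\{z\}$ is compact, so $z$ is isolated in $X$. Suppose $z\in\Lambda(K)$. Then $K$ is infinite, and $|\Lambda(K)|\le2$ because $\Lambda(K)$ is not perfect. So $K_z$ has index at most two in $K$, a contradiction. This gives (2).

For (3), write $W_\epsilon=\bigcup_{j=1}^m f_jK$. Let $z'\in Hz\cap X$ and $x\in X\setminus\{z'\}$. There is $h\in H$ with $hz'=z$ and $hx\in C$. Then $h\in W_\epsilon$, so $z'\in Kf_j^{-1}z$ for some $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:dqc}, $J$ is dynamically quasiconvex in either case. Clearly $\Lambda(K)\subset X$. Every point of $X$ is conical or bounded parabolic for $H$. By Propositions \ref{prop:con} and \ref{prop:par}, the points of $X\setminus\Lambda(K)$ are exactly the parabolic points $z\in X$ of $H$ with $K_z$ finite, and they are isolated in $X$. All other points of $X$ are conical or bounded parabolic for $K$, so $K$ is geometrically finite. Finally, $E/K$ is finite by Proposition \ref{prop:par}(3) and Lemma \ref{lem:tukia}(2).
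\end{proof}

\begin{rem}
If $J$ is geometrically finite, the points of $E$ are parabolic for $J$ too, by Lemma \ref{lem:tukia}(1). Taking $G$ relatively hyperbolic, we recover the decomposition in \cite[Theorem 1.1]{WY}.
\end{rem}

\section{Geometrically infinite subgroups}

We prove Theorem \ref{thm:converse} by gluing two limit sets along compact sets of non-conical points. These sets come from a recent theorem of C. Yang.

\begin{thm}[{\cite[Corollary 1.4, Theorem 1.5]{CY}}]\label{thm:CY}
Let $H$ be non-elementary. The metric $D(x,y)=\sup_{h\in H}d(hx,hy)$ on $\Lambda(H)$ is complete. For $z\in\Lambda(H)$ the following are equivalent: $z$ is conical or bounded parabolic; $z$ is $D$-isolated in $\Lambda(H)$; the orbit $Hz$ is $D$-discrete.
\end{thm}

Call a compact set $A\subset\Lambda(H)$ \textit{thin} if, in $\overline H$, we have $\diam h(A\cup\{1\})\to0$ as $h$ leaves every finite subset of $H$. Closed subsets of thin sets are thin.

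\begin{lem}\label{lem:thin}
If $H$ is not geometrically finite, then $\Lambda(H)$ contains a thin Cantor set of non-conical points.
\end{lem}

\begin{proof}
Elementary groups are geometrically finite, so $H$ is non-elementary. Let $N\ne\emptyset$ be the set of limit points which are neither conical nor bounded parabolic. By Theorem \ref{thm:CY}, $N$ is $D$-closed and no orbit in $N$ is $D$-discrete. Since $H$ acts by $D$-isometries, $(N,D)$ is complete and has no isolated point. So it contains a Cantor set $A$. As $d\le D$, the two topologies agree on $A$.

Let $h_n$ be collapsing on $\overline H$ with attracting point $b$. Then $h_n\cdot1\to b$. Also $h_nx\to b$ for each $x\in A$, because $x$ is not conical. Covering $A$ by finitely many $D$-balls of arbitrarily small radius shows that this convergence is uniform on $A$. Hence $A$ is thin.
\end{proof}

\begin{lem}\label{lem:J}
Some closed surface group $J$ has a non-elementary convergence action with a thin Cantor set $B$ whose translates $jB$, $j\in J$, are pairwise disjoint.
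\end{lem}

\begin{proof}
Let $J$ be the fiber group of a closed hyperbolic 3-manifold fibering over the circle. Its action on $S^2$ is not geometrically finite, so Lemma \ref{lem:thin} gives a thin Cantor set $B_0$ of non-conical points. Nontrivial elements of $J$ are loxodromic, so they fix only conical points. The orbit relation is a countable union of graphs of homeomorphisms, and is therefore meager in $B_0\times B_0$. By Mycielski's theorem \cite{My}, $B_0$ contains a Cantor set $B$ which meets each orbit at most once.
\end{proof}

Next we compactify $G=H*J$, for non-elementary convergence groups $H$ and $J$. Boundaries of this kind are familiar from \cite{Dah,To}. We give a direct proof of what we need.

Let $T$ be the Bass-Serre tree. Its edges are the elements of $G$, its vertices are the cosets $gH$ and $gJ$, and the edges at a vertex $v$ are the elements of the coset $v$. Translating Lemma \ref{lem:comp}, each $v$ has a compactification $\overline v=v\sqcup\partial v$. For an edge $x$, or a vertex $x\ne v$, let $\pi_v(x)\in v$ be the first edge from $v$ towards $x$. The map $x\mapsto(\pi_v(x))_v$ sends $G$ injectively and equivariantly into the compact metrizable space $\prod_v\overline v$. Let $Z$ be the closure of its image.

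On a coset $v$, the map $\pi_v$ is the identity and every other coordinate is constant. So the closure of $v$ in $Z$ is a copy of $\overline v$, and the sets $\partial v\subset Z$ are pairwise disjoint. By the definition of the product topology,
\begin{equation}\label{eq:null}
\text{for each }\epsilon>0,\text{ only finitely many }v\text{ have }\diam\overline v\ge\epsilon\text{ in }Z.
\end{equation}

\begin{lem}\label{lem:Z}
The group $G$ acts on $Z$ as a convergence group. The subgroups $H$ and $J$ are dynamically quasiconvex, with limit sets $\partial H$ and $\partial J$.
\end{lem}

\begin{proof}
We begin with an observation. Let $f_n\in G$ be distinct, and let $v,w$ be vertices with $f_nw\ne v$. Then
\begin{equation}\label{eq:persp}
d(\pi_v(f_n),\pi_v(f_nw))\to0\quad\text{in }\overline v .
\end{equation}
Indeed, the two points differ only if $f_n^{-1}v$ lies on the finite segment from the edge $1$ to $w$. Along a subsequence on which $f_n^{-1}v$ is constant, $f_n=k_nf_1$ with distinct $k_n$ fixing $v$. The two points are then the images under $k_n$ of two fixed points of $v$. These are not limit points, and (\ref{eq:persp}) follows.

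Let $g_n\in G$ be distinct. Pass to a subsequence with $g_n\to\xi$ and $g_n^{-1}\to\eta$ in $Z$. We claim that $g_n\to\xi$ locally uniformly on $Z\setminus\{\eta\}$. If not, after passing to a subsequence there are $x_n\to x\ne\eta$ with $g_nx_n\to y\ne\xi$. By density we may take $x_n\in G$. Choose vertices $v,w$ for which the coordinates satisfy $x_v\ne\eta_v$ and $y_w\ne\xi_w$. Up to a further subsequence, there are two cases.

\textit{Case 1: $g_nv=w$ for all $n$.} Write $g_n=g_1k_n$, where $k_n$ fixes $v$. We may assume $k_n$ is collapsing on $\overline v$, with attracting point $b$. Its repelling point is $\lim k_n^{-1}\pi_v(g_1^{-1})=\eta_v$, which differs from $x_v$. Hence $\pi_w(g_nx_n)=g_1k_n\pi_v(x_n)$ and $\pi_w(g_n)=g_1k_n\pi_v(1)$ both tend to $g_1b$. This contradicts $y_w\ne\xi_w$.

\textit{Case 2: $w_n=g_n^{-1}w\ne v$ for all $n$.} Since $T$ is a tree, either $\pi_v(x_n)=\pi_v(w_n)$ or $\pi_{w_n}(x_n)=\pi_{w_n}(v)$. If the first holds infinitely often, then (\ref{eq:persp}) gives $x_v=\eta_v$. The second says that $\pi_w(g_nx_n)=\pi_w(g_nv)$. If it holds infinitely often, then (\ref{eq:persp}) gives $y_w=\xi_w$. Both are contradictions.

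So the action is a convergence action. Restricting collapsing sequences to $\overline H$ and $\overline J$ identifies the two limit sets. Dynamical quasiconvexity follows from (\ref{eq:null}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Take $J$ from Lemma \ref{lem:J}. Passing to closed subsets in Lemmas \ref{lem:thin} and \ref{lem:J}, we get thin sets $A\subset\partial H$ and $B\subset\partial J$ homeomorphic to $F$. Fix a homeomorphism $\iota:B\to A$. In $Z$ the sets $gB$, $g\in G$, are pairwise disjoint and miss $GA$.

We have $\diam g(A\cup\{1\})\to0$ as $g$ leaves finite subsets of $G$. Indeed, for a given $\epsilon$, (\ref{eq:null}) handles all but finitely many cosets $gH$, and thinness handles each remaining coset. The same holds for $B$. Hence $\diam g(A\cup B)\to0$, and therefore
\[
R=\{(x,x):x\in Z\}\cup\{(gb,g\iota(b)):g\in G,\ b\in B\}
\]
is closed in $Z\times Z$.

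Define an equivariant map $r:Z\to Z$ by $r(gb)=g\iota(b)$ on $GB$ and $r(x)=x$ elsewhere. Then $r\circ r=r$. Put $x\sim y$ if $r(x)=r(y)$. This holds if and only if $(x,t),(y,t)\in R$ for some $t$. By compactness, $\sim$ is a closed equivalence relation. So $M=Z/{\sim}$ is compact and metrizable. Let $\psi:Z\to M$ be the quotient map.

The map $r$ is the identity on $\partial H$, so $\psi$ embeds $\partial H$. Collapsing sequences on $Z$ descend to collapsing sequences on $M$. Thus $G$ is a convergence group on $M$, with $\Lambda(H)=\psi(\partial H)$ and $\Lambda(J)=\psi(\partial J)$. This proves (1), and (2) follows from uniform continuity of $\psi$.

Finally, $r$ sends $jB$ into $\partial(jH)$ for $j\in J$, and fixes the rest of $\partial J$. Since $jH\neq H$ for $j\ne1$, we get $r(\partial J)\cap\partial H=A$. Hence $\Lambda(H)\cap\Lambda(J)=\psi(A)$, which proves (3).
\end{proof}

\section{Groups with nontrivial Floyd boundary}

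Let $G$ have a finite generating set $S$, with Cayley graph $\Gamma(G,S)$ and word metric $d_S$. Fix an integer $p\ge2$, and give each edge $e$ the length $(1+d_S(1,e))^{-p}$. The completion of $G$ in the resulting path metric is compact. The complement $\partial G$ of $G$ in it is the \textit{Floyd boundary}. It is \textit{nontrivial} if it has at least three points.

Put $\lambda=100$ and $\mu=30\lambda^p$, and fix an odd $q>2(\lambda+\mu)^2$. Let $S=\{a_s:s\in\mathbb Z/q\}$, and define positive words
\[
u_s=\prod_{i=1}^{\lambda}a_{s+i^2},\qquad v_s=\prod_{i=\lambda+1}^{\lambda+\mu}a_{s+i^2}.
\]
They have the following properties.
\begin{itemize}
\item[(W1)] No letter occurs twice in the same word.
\item[(W2)] No two-letter subword occurs twice in the whole family.
\item[(W3)] The $u_s$ have distinct first letters and distinct last letters.
\end{itemize}
For (W2), note that the difference $2i+1$ of two consecutive indices determines $i$, and then the first index determines $s$.

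Let $\sigma$ be the substitution $a_s\mapsto u_s$. By (W3) it takes reduced words to reduced words. The words $r_s=a_s^{-1}\sigma(v_s)$ are cyclically reduced by the choice of $q$. Our group is
\begin{equation}\label{eq:pres1}
G=\langle\, S\mid \sigma^n(r_s),\ s\in\mathbb Z/q,\ n\ge0\,\rangle .
\end{equation}
Introduce generators $a_{s,n}=\sigma^n(a_s)$, said to have \textit{level} $n$. Write $w[n]$ for the word $w$ spelled in the generators of level $n$. Then
\begin{equation}\label{eq:pres2}
G=\langle\, a_{s,n}\mid a_{s,n+1}=u_s[n],\ \ a_{s,n}=v_s[n+1]\,\rangle .
\end{equation}
In particular, the generators of any one level generate $G$.

This presentation is a one-sided version of the kernel in Rips' construction \cite{Rips} over $\mathbb Z$. Words with property (W2) were used in that construction by Wise \cite{Wi1}.

We use two standard facts about a $C'(\kappa)$ presentation with $\kappa\le1/6$. First, a nonempty reduced word representing $1$ contains more than the fraction $1-3\kappa$ of some cyclic relator or its inverse (Greendlinger's lemma, \cite[Theorem V.4.4]{LS}). Second, relator cycles embed isometrically in the Cayley graph \cite[Lemma 2.15]{GS}.

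We first study (\ref{eq:pres2}). A three-letter subword of a cyclic relator either contains two consecutive letters of the same level, or consists of the single letter of the other level and its two neighbors. In both cases it determines the relator, its orientation and the position. So pieces have length at most $2$, and (\ref{eq:pres2}) is $C'(1/12)$.

Let $Y$ be the Cayley complex of (\ref{eq:pres2}), with edges oriented by their labels. Its cells are embedded polygons, which we call $u$-cells and $v$-cells according to the relator. Distinct cells share no arc of length $3$. Two edges of a cell $C$ are \textit{far in} $C$ if their initial vertices are at distance at least $10$ along $\partial C$.

\begin{lem}\label{lem:gallery}
Let $e_0,C_1,e_1,\dots,C_k,e_k$, with $k\ge1$, be edges and cells such that $C_i$ contains $e_{i-1}$ and $e_i$, and $C_i\ne C_{i+1}$. Suppose that $e_{i-1}$ and $e_i$ are far in $C_i$ for $i=1$ and for all $i<k$. Then $e_0\ne e_k$.
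\end{lem}

\begin{proof}
Let $\alpha_i$ be a shortest arc of $\partial C_i$ from the initial vertex of $e_{i-1}$ to that of $e_i$. At each junction of $\alpha_1\cdots\alpha_k$, at most two edges of each arc cancel. After cancellation we have a nonempty reduced path made of shortened arcs, and those with $i<k$ have length at least $6$.

If $e_0=e_k$, this path is closed. So it has a subpath $\beta$ on some cell $C$ with $|\beta|>\frac34|\partial C|$. An arc with $C_i\ne C$ contributes at most two edges to $\beta$. Hence every arc met by $\beta$, other than the first and last met, has $C_i=C$. Consecutive cells are distinct, so $\beta$ meets at most three arcs, and at most one of them has $C_i=C$. Thus $|\beta|\le\frac12|\partial C|+4$. This is impossible, as $|\partial C|>100$.
\end{proof}

We now construct a function which separates boundary points. Its coboundary is a weighted, branching analogue of the walls in \cite{Wi2}.

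\begin{prop}\label{prop:nontrivial}
The Floyd boundary of $G$ is infinite.
\end{prop}

\begin{proof}
For each cell $C$ and edge $e$ of $C$, choose a set of edges of $C$, called \textit{exits}, as follows.
\begin{itemize}
\item If $C$ has relation $a_{s,n+1}=u_s[n]$, choose $2$ edges of level $n$.
\item If $C$ has relation $a_{s,n}=v_s[n+1]$, choose $2\lambda^p$ edges of level $n+1$.
\end{itemize}
We require the exits to be far from each other and from $e$, and not to be labelled $a_{0,0}$. To achieve this, start with every tenth edge of the word $u_s$ or $v_s$. At most two of these fail to be far from $e$, and by (W1) at most one has the forbidden label. At least $7$, respectively $3\lambda^p-3$, remain.

Build a rooted tree whose nodes are marked alternately by edges and cells of $Y$. The root is the edge labelled $a_{1,0}$ starting at $1$. The children of an edge are all cells containing it other than its parent. The children of a cell $C$ with parent $e$ are the exits chosen for $(C,e)$. Every edge lies in at least two cells, so the tree has infinite depth.

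No edge marks two nodes, by Lemma \ref{lem:gallery} applied to the path between them. Suppose a cell $C$ marks two nodes, joined by the path $C,e_0,C_1,\dots,e_{k-1},C_k=C$. Then $k\ge2$, and $e_0,C_1,\dots,e_{k-1},C_k,e_0$ contradicts Lemma \ref{lem:gallery}. So we may identify nodes with their marks. It follows that a cell in the tree contains no edges of the tree besides its parent and its exits. A cell outside the tree contains no edge of the tree.

Define a real $1$-cochain $\omega$ on $Y$. It vanishes off the tree and equals $1$ on the root. If $C$ has parent $e$ and $m$ exits, give each exit the value $\pm\omega(e)/m$, with signs chosen so that $\omega(\partial C)=0$. By the previous paragraph, $\omega$ is a well-defined cocycle. Since $Y$ is simply connected, $\omega$ is the coboundary of a function $\phi:G\to\mathbb R$.

Let $e$ be an edge of the tree. Suppose the branch from the root to $e$ has $k$ cells, and that the highest level of its edge nodes is $n$. Along the branch the level increases only at $v$-cells, and by at most one each time. So at least $n$ of the cells are $v$-cells, and
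\[
|\omega(e)|\le2^{-k}\lambda^{-pn}.
\]
Each cell of the branch has at most $\mu+1$ edges, all of level at most $n+1$. A generator of level $j$ has $S$-length at most $\lambda^j$. Hence $d_S(1,e)\le k(\mu+1)\lambda^{n+1}$, and
\[
|\omega(e)|\,(1+d_S(1,e))^p\le2^{-k}\big(1+k(\mu+1)\lambda\big)^p .
\]
The right side is bounded independently of $k$. The edges of level $0$ form $\Gamma(G,S)$, so $\phi$ is Lipschitz for the Floyd metric. It therefore extends continuously to $\partial G$.

No edge of the tree is labelled $a_{0,0}$, so $\phi$ is constant on each coset $g\langle a_0\rangle$. By (W1) and Greendlinger's lemma, $a_0$ has infinite order. So each such coset accumulates in $\partial G$, and $\phi(G)\subset\phi(\partial G)$. Finally, $\phi(G)$ is infinite, since $\omega$ takes arbitrarily small nonzero values.
\end{proof}

To rule out relative hyperbolicity we return to the first presentation.

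\begin{lem}\label{lem:sc}
The presentation (\ref{eq:pres1}) is $C'(1/6)$.
\end{lem}

\begin{proof}
For a reduced word or cyclic word $w$, the word $\sigma(w)$ is a concatenation of \textit{blocks} $u_s^{\pm1}$. Suppose $\sigma(w)$ and $\sigma(w')$ have a common subword of length $L\ge4$. Some two consecutive letters of it lie inside a block in both decompositions. By (W2), these blocks and the positions in them agree. By (W3), all further blocks met by the subword agree too. So the two occurrences come from occurrences of a common subword of $w$ and $w'$ of length at least $L/\lambda$. We call this step \textit{desubstitution}.

Let $r,r'\in\{r_s^{\pm1}\}$ and $n\le m$. Suppose the cyclic words $\sigma^n(r)$ and $\sigma^m(r')$ contain distinct occurrences of a word of length $7\lambda^{n+1}$. Desubstituting $n$ times, we find distinct occurrences of a word of length $7\lambda$ in $r$ and $\sigma^{m-n}(r')$. Recall that $r$ consists of a word $\sigma(v_s)^{\pm1}$ and one extra letter, and likewise $r'$.

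Suppose $m=n$. Avoiding the two extra letters leaves a common subword longer than $\lambda$. Desubstitution gives two consecutive letters common to words $v_s^{\pm1}$ and $v_{s'}^{\pm1}$. By (W2) the occurrences coincide, a contradiction.

Suppose $m>n$. Avoiding the extra letter of $r$ leaves a common subword longer than $3\lambda$. Desubstitution gives four consecutive letters common to $v_s^{\pm1}$ and $\sigma^{m-n-1}(r')$. The latter consists of blocks and at most one extra letter. So two consecutive letters among the four lie in one block, contrary to (W2).

Thus a piece of these two relators is shorter than $7\lambda^{n+1}$, while both relators are longer than $\mu\lambda^{n+1}$.
\end{proof}

The following argument places long relators near peripheral cosets by means of fat polygons, an idea also used in \cite{GS}.

\begin{prop}\label{prop:nrh}
If $G$ is hyperbolic relative to subgroups $P_1,\dots,P_l$, then $P_i=G$ for some $i$.
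\end{prop}

\begin{proof}
Adding the trivial subgroup if necessary, assume $l\ge1$. By Drutu-Sapir \cite[Theorems 1.11 and 4.1]{DS}, there are constants $\theta,\nu,\chi>0$ for which the left cosets of the $P_i$ have the following properties in $\Gamma(G,S)$.
\begin{itemize}
\item[(a)] Every $(\theta,2,\nu)$-fat geodesic quadrilateral lies in the $\chi$-neighborhood of a coset.
\item[(b)] The $\chi$-neighborhoods of distinct cosets intersect in sets of uniformly bounded diameter.
\end{itemize}
Fatness consists of two conditions. Each side, with the $2\theta$-neighborhoods of its endpoints removed, is at distance at least $\theta$ from the other sides. Each vertex is at distance at least $\nu\theta$ from the sides not containing it.

By Lemma \ref{lem:sc}, cycles labelled $\sigma^n(r_s)$ are isometrically embedded. For large $n$, cutting such a cycle into four equal arcs gives a fat quadrilateral. Fix such an $n$, with $\lambda^n$ greater than the bound in (b).

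Let $\Gamma_n$ be the Cayley graph of $G$ for the generators of level $n$. It is connected. An edge $e$ of $\Gamma_n$ labelled $a_{s,n}$ determines a path $\hat e$ in $\Gamma(G,S)$ labelled $\sigma^n(a_s)$. Each letter occurs in some $u_t$, and each $u_t$ occurs in some $r_{t'}$. So $\hat e$ is a geodesic of length $\lambda^n$ lying on one of the above cycles. By (a) and (b), there is a unique coset $A(e)$ whose $\chi$-neighborhood contains $\hat e$. By uniqueness, $A(ge)=gA(e)$.

The words $a_sa_{s+3}$ and $a_sa_{s+5}$ occur in the words $u_t$. So at any vertex of $\Gamma_n$, the path of the incoming edge with index $s$ lies on a common cycle with that of the outgoing edge with index $s+3$, and likewise for $s+5$. These three edges therefore have the same coset. In particular, outgoing edges whose indices differ by $2$ have the same coset. Since $q$ is odd, all edges at the vertex have the same coset.

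As $\Gamma_n$ is connected, $A(e)$ is independent of $e$. This coset is $G$-invariant, so it equals $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:floyd}]
The group (\ref{eq:pres1}) is generated by the finite set $S$. It has the required properties by Propositions \ref{prop:nontrivial} and \ref{prop:nrh}.
\end{proof}

\end{document}
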